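\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4wide,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\def\del{\partial}
\def\b{\beta}
\def\tg{\tilde g}
\def\tp{\tilde\phi}
\def\tL{\tilde{\mathcal L}_\beta}
\def\R{\mathcal R}
\def\cR{\check{\mathcal R}}
\def\T{\mathcal T}
\def\M{\mathcal M}
\def\fd{\mathfrak d}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\ft{\mathfrak t}
\def\fl{\mathfrak l}
\def\fm{\mathfrak m}
\def\fs{\mathfrak s}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dv}{div}

\title{\bf Compact vacua of $\b$-supergravity with constant fluxes:\\ classification, and solutions with $R$-flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

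\begin{abstract}
\noindent We determine which gaugings with constant NSNS fluxes are uplifted by $\b$-supergravity on a compact manifold, and classify the resulting Minkowski vacua in every dimension. The gauge algebra must be a Drinfeld double of two unimodular algebras, which forbids any simple ideal. At a Minkowski vacuum it must be generated by commuting elliptic twists, and an explicit condition of linear algebra decides which twists occur. We then construct compact pure NSNS vacua with non-zero $R$-flux, whose existence was left open by Andriot and Betz. With six internal dimensions, and not with fewer, there are vacua whose gauging lies on no geometric T-duality orbit. The bivector glues by shifts that preserve all fluxes and are more general than $\b$-transforms along isometries.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Gauged supergravities admit more NSNS fluxes than an ordinary compactification produces. Besides the $H$-flux and the geometric flux $f$, their gauge algebra can contain the non-geometric fluxes $Q$ and $R$ \cite{STW,DH}. These are widely used to stabilise moduli and to build de Sitter solutions, so one would like to know which of them have a ten-dimensional origin.

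Andriot and Betz introduced $\b$-supergravity for this purpose \cite{AB1}. Its fields are a metric $\tg$, a bivector $\b$ and a dilaton $\tp$. In an orthonormal frame $\del_a$ with $[\del_a,\del_b]=f^c{}_{ab}\del_c$, the non-geometric fluxes are
\begin{align}
Q_c{}^{ab}&=\del_c\b^{ab}+f^a{}_{cd}\b^{db}+f^b{}_{cd}\b^{ad}=(\mathcal L_{\del_c}\b)^{ab}\ ,\label{Q}\\
R^{abc}&=\sum_{{\rm cyc}(abc)}\big(\b^{da}Q_d{}^{bc}+f^a{}_{de}\b^{bd}\b^{ce}\big)\ .\label{R}
\end{align}
The Lagrangian $\tL$ is recalled in appendix \ref{ap:conv}. When the fluxes are constant, they define the gauge algebra $\fd$,
\beq
[Z_a,Z_b]=f^c{}_{ab}Z_c\ ,\quad [Z_a,X^b]=-f^b{}_{ac}X^c+Q_a{}^{bc}Z_c\ ,\quad [X^a,X^b]=Q_c{}^{ab}X^c-R^{abc}Z_c\ ,\label{alg}
\eeq
with the invariant split metric $\la Z_a,X^b\ra=\delta_a^b$.

It was argued in \cite{AB1} that this theory should uplift some gauged supergravities, but the set of those was not determined. The same paper asked whether compact, purely NSNS, Minkowski vacua with constant dilaton exist. It showed that, when $\T^m=\nabla_p\b^{mp}$ vanishes, the internal curvatures must obey
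\beq
-2\,\R(\tg)=R^2=\cR\ ,\label{cond}
\eeq
and it reported an unsuccessful search on several solvmanifolds. The sequel \cite{AB2} considered backgrounds glued by diffeomorphisms and $\b$-transforms, that is, constant shifts of $\b$ along isometries. It found that they always lie on a geometric T-duality orbit. The status of the other orbits is still presented as open in the recent review \cite{Arev}.

Several related results have been obtained elsewhere. General criteria for a generalized Scherk--Schwarz uplift are known \cite{Inv,HS}; they concern the existence of a generalized frame, and not of a compact vacuum. The construction of a bivector with constant fluxes from a Drinfeld double is classical \cite{Lu,KS}, and has been developed in \cite{RE,DHT,SV,BD}. Monodromies of $\b$ along non-isometric directions were observed for Yang--Baxter deformations and Poisson--Lie plurals \cite{FSSY,HP}. For three internal dimensions, the gaugings and their vacua have been listed case by case \cite{DFMR,GP}. For $Q=R=0$, Riemannian generalized Einstein metrics on solvable groups are known to be flat \cite{CFG}.\\

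We answer both questions of \cite{AB1} for constant fluxes. Space-time is Minkowski space times a compact connected manifold $\M$ of dimension $n$. The case of interest is $n=6$, but $n$ will be arbitrary. The frame $\del_a$ and the dilaton are globally defined on $\M$, while $\b$ only has to be defined on the universal cover. We call a {\it background} a configuration with
\beq
f,\ Q,\ R\ \ {\rm constant}\ ,\qquad \tp\ \ {\rm constant}\ ,\qquad \del_b\b^{ab}=0\ ,\label{ansatz}
\eeq
and a {\it vacuum} a background that solves the equations of motion. The last condition is in flat indices. It follows from the conditions $Q_b{}^{ba}=\T^a=0$ imposed in \cite{AB1}, and all the vacua that we construct obey these stronger conditions. A subspace is called Lagrangian if it is isotropic and of half dimension. We write $\fg$ for the span of the $Z_a$, and $G$ for its simply connected group.

\paragraph{Result I (uplift).} {\it Constant fluxes obeying the Jacobi identities of \eqref{alg} come from a background if and only if $G$ has a cocompact lattice and $\fg$ has a complement in $\fd$ that is a unimodular Lagrangian subalgebra. In that case $\fd$ has no simple ideal.}\\

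The first sentence adapts the construction of \cite{Lu,KS,RE} to \eqref{ansatz}. The second is an obstruction valid in every $O(n,n)$ frame. It excludes all semisimple gaugings, in particular the algebra $\mathfrak{so}(3,1)^2$ behind the stable de Sitter vacua of \cite{CGM}. The uplift of the NSNS sector of those vacua was raised in section 4.1.3 of \cite{AB1}.

To describe the vacua, let $S$ be a generalized metric on $\fd$, i.e.\ an orthogonal involution such that $(x,y)=\la x,Sy\ra$ is positive. For a background, $S$ exchanges $Z_a$ and $X^a$. We call $(\fd,S)$ {\it flat} if
\beq
\fd=\ft\oplus W\oplus\ft^*\ ,\qquad [v,w]=A_vw\ ,\qquad [w,w']\in\ft^*\ ,\qquad \la[w,w'],v\ra=\la A_vw,w'\ra\ ,\label{flat}
\eeq
for $v\in\ft$ and $w,w'\in W$, all other brackets being zero. Here $\ft$ is isotropic, $\ft^*=S\ft$, and $W=(\ft\oplus\ft^*)^\perp$. The twists $A_v\in\mathfrak{so}(W)$ commute with each other and with $S$. They thus act by rotations on the two eigenspaces $W_\pm$ of $S$ in $W$. These are the gaugings of reductions with elliptic duality twists \cite{SS,DH}.

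\paragraph{Result II (rigidity).} {\it Let $\fd$ be any Lie algebra with an invariant split metric and no simple ideal. A generalized metric $S$ is a critical point of the scalar potential with zero energy if and only if $(\fd,S)$ is flat. It is then a global minimum.}

\paragraph{Result III (classification).} {\it A pair $(\fd,S)$ comes from a solution of $\b$-supergravity obeying \eqref{ansatz} on a simply connected unimodular group if and only if it is flat and there are isometries $O_1,O_2:W_+\to W_-$ of $(\ ,\ )$ and a splitting of $\ft$ with}
\beq
\boxed{\ \ft=\ft_1\oplus\ft_2\ ,\qquad O_jA_v=A_vO_j\ \ {\rm for}\ v\in\ft_j\ ,\qquad \det(O_1-O_2)\neq0\ }\label{crit}
\eeq
{\it If the rotation angles of the twists are rational linear forms in some basis of $\ft$, the solution can be chosen to have a compact quotient. The gauging is $O(n,n)$-equivalent to one with $Q=R=0$ if and only if a single isometry intertwines all the twists. This is always so for $n\leq5$.}

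\paragraph{Result IV (existence).} {\it There are compact vacua on nilmanifolds for which the three quantities in \eqref{cond} are non-zero. For $n=6$, there are compact vacua whose gauging lies on no geometric orbit.}\\

The simplest one lives on the five-dimensional Heisenberg manifold times a circle:
\beq
\begin{gathered}
{\rm d}\tilde s^2=\sum_{i=1}^4({\rm d}x^i)^2+\big({\rm d}z+\tfrac12\omega_{ij}x^j{\rm d}x^i\big)^2+{\rm d}y^2\ ,\qquad \b=k_1\wedge k_3+k_2\wedge k_4\ ,\\
k_i=\del_{x^i}+\tfrac12\omega_{ij}x^j\del_z\ ,\qquad \omega_{12}=-\omega_{34}=h\ ,
\end{gathered}\label{simple}
\eeq
the other independent entries of $\omega$ being zero. Its fluxes are $f^z{}_{ij}=-R^{ijz}=\omega_{ij}$ and $Q=0$. A rotation of the $(x^1,x^2)$-plane along $y$ takes its gauging off all geometric orbits.

Result I is derived in section \ref{sec:uplift} and appendix \ref{ap:trace}, Results II and III in section \ref{sec:eom} and appendix \ref{ap:lag}, and Result IV in section \ref{sec:ex}. All of them are statements about classical two-derivative supergravity; section \ref{sec:beyond} discusses their limits.

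\section{Constant fluxes and their uplift}\label{sec:uplift}

\subsection{Preliminary discussion: frame and Lagrangian}

Consider the generalized frame $E_A=(\del_a,\ e^a+\b^{ab}\del_b)$, where $e^a$ is the co-frame. Its Dorfman brackets have the form \eqref{alg}, with the fluxes \eqref{Q} and \eqref{R} as structure functions. The three-form $F(x,y,z)=\la[x,y],z\ra$ has the components
\beq
F(Z_a,Z_b,X^c)=f^c{}_{ab}\ ,\qquad F(Z_a,X^b,X^c)=Q_a{}^{bc}\ ,\qquad F(X^a,X^b,X^c)=-R^{abc}\ .
\eeq
Let $D_A=(\del_a,\b^{ab}\del_b)$ be the vector parts of the frame, and let $\dv$ be the divergence for the measure $e^{-2d}=e^{-2\tp}\sqrt{|\tg|}$. For arbitrary fields, the Lagrangian takes the form familiar from the flux formulation of Double Field Theory \cite{GMNP},
\beq
\tL=e^{-2d}\Big(\sum_A(\dv D_A)^2-V\Big)+\del(\dots)\ ,\qquad V=\frac1{12}\sum_{A,B,C}F_{ABC}^2+\frac14\sum_A\tr(\ad_A^2)\ .\label{LV}
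\eeq
The sums run over a basis that is orthonormal for $(\ ,\ )$. We verify \eqref{LV} in appendix \ref{ap:conv}.

If $f$ is constant, the vector fields $\del_a$ generate a transitive and locally free action of $G$ on $\M$. So $\M=\Gamma\backslash G$ for a cocompact lattice $\Gamma$, and the frame is left-invariant. A group with a lattice is unimodular, hence $f^b{}_{ba}=0$. By \eqref{div}, the last two conditions of \eqref{ansatz} are then equivalent to $\dv D_A=0$. Together with constant $F$, this is the standard condition for a generalized Scherk--Schwarz reduction to the gauged supergravity with algebra $\fd$ and potential $V$ \cite{ABMN}.

\subsection{Solving for the bivector}\label{sec:solve}

The Lagrangian complements of $\fg$ in $\fd$ are the spans of $Y^a=X^a-\b^{ab}Z_b$, with $\b$ an antisymmetric matrix. Expanding gives
\begin{align}
F(Y^a,Y^b,Y^c)&=-R^{abc}+\sum_{{\rm cyc}(abc)}\big(\b^{da}Q_d{}^{bc}+f^a{}_{de}\b^{bd}\b^{ce}\big)\ ,\label{YYY}\\
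F(Z_c,Y^a,Y^b)&=Q_c{}^{ab}-f^a{}_{cd}\b^{db}-f^b{}_{cd}\b^{ad}\ .\label{ZYY}
\end{align}
Take a background and a point $x\in G$, and let $\fh_x$ be the complement defined by $\b(x)$. By \eqref{R}, the expression \eqref{YYY} vanishes, so $\fh_x$ is a subalgebra. By \eqref{Q}, its structure constants \eqref{ZYY} equal $\del_c\b^{ab}$. The condition $\del_b\b^{ab}=0$ therefore says that $\fh_x$ is unimodular.

Conversely, let $\fh$ be a unimodular Lagrangian subalgebra complementary to $\fg$. The group $G$ acts on $\fd$ by orthogonal automorphisms that preserve $\fg$. So
\beq
\fh_x=\Ad_{x^{-1}}\fh\label{hx}
\eeq
has the same properties as $\fh$, and defines a smooth bivector $\b(x)$ on all of $G$. Along $x\,e^{sZ_c}$ we have ${\rm d}Y^a/{\rm d}s=-[Z_c,Y^a]$ modulo $\fh_x$. Pairing with $Y^b$ gives $\del_c\b^{ab}=F(Z_c,Y^a,Y^b)$, which is \eqref{Q}. Closure of $\fh_x$ gives \eqref{R}, and its unimodularity gives $\del_b\b^{ab}=0$. This proves the first sentence of Result I. Since \eqref{Q} determines $\b$ from its value at one point, every background is of the form \eqref{hx}.

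\subsection{Gluing}\label{sec:glue}

An element $\gamma\in\Gamma$ preserves the frame and the dilaton, and acts on the bivector as
\beq
\gamma^*\b=\b+\varpi_\gamma\ .\label{shift}
\eeq
Both sides have the same $Q$-flux, so $\mathcal L_{\del_a}\varpi_\gamma=0$. Thus $\varpi_\gamma$ is a constant combination of wedge products of right-invariant vector fields, which are Killing vectors of $\tg$. The shift also preserves $R$ and $\dv D_A$. The metric, the dilaton, the fluxes and the Lagrangian are therefore single-valued on $\M$.

The requirement of \cite{AB2} is that fields glue by a symmetry of the theory, possibly after restricting its configurations. There, the restriction is to fields with abelian isometries. Here, it is to the Scherk--Schwarz configurations built on the frames \eqref{hx}, with arbitrary dependence on the external coordinates. Their Lagrangian depends on the internal frame only through $F$ and $\dv D_A$ \cite{ABMN}, so \eqref{shift} is a symmetry of this restricted theory. It is a $\b$-transform when the Killing vectors in $\varpi_\gamma$ commute and leave $\b$ invariant. In our examples they do not leave $\b$ invariant, which is why the conclusion of \cite{AB2} does not apply.

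\subsection{Absence of simple ideals}

Let $t_A$ and $t^A$ be dual bases for $\la\ ,\ \ra$, and let $\Omega=\ad_{t_A}\ad_{t^A}$ be the Casimir operator. Let $c$ be any operator on $\fd$ that is symmetric for $\la\ ,\ \ra$ and commutes with the adjoint action. We show in appendix \ref{ap:trace} the following version of the Freudenthal--de Vries strange formula:
\beq
\tr(c\,\Omega)=6\,\la\mu,c\mu\ra\ ,\qquad \mu=\sum_a[Z_a,Y^a]\ .\label{strange}
\eeq
One has $\la\mu,Z_b\ra=\tr_\fg\ad_{Z_b}$ and $\la\mu,Y^b\ra=-\tr_\fh\ad_{Y^b}$. So $\mu=0$ for a background.

Suppose that $\fs$ is a simple (non-abelian) ideal. It is not isotropic, since otherwise $\la[\fs,\fs],\fd\ra=\la\fs,[\fs,\fd]\ra=0$. Hence $\fs\cap\fs^\perp=0$, and $\fd=\fs\oplus\fs^\perp$ as Lie algebras. The Killing form equals $\la\Omega x,y\ra$, so $\Omega$ is invertible on $\fs$. Take $c=\Omega^{-1}$ on $\fs$ and $c=0$ on $\fs^\perp$. Then \eqref{strange} gives $\dim\fs=0$, a contradiction. This completes the proof of Result I.

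\section{Equations of motion and classification of the vacua}\label{sec:eom}

\subsection{From the field equations to the potential}\label{sec:pot}

The external and mixed field equations hold on a product with Minkowski space once the internal ones do. To obtain the latter, we vary \eqref{LV} around a configuration obeying \eqref{ansatz}. The term $(\dv D_A)^2$ does not contribute at first order, and the variation of $d$ gives $V=0$.

A variation of $\del_a$ and $\b$ at fixed $d$ reads $\delta E_A=\Delta_A{}^BE_B$, where $\Delta$ is a function with values in the stabiliser of $\fg$ in $\mathfrak{so}(n,n)$. The three-form $F$ changes by the linear action of $\Delta$, plus terms $D_A\Delta_{BC}$. These derivative terms enter $\delta V$ with constant coefficients, and they integrate to zero because $\dv D_A=0$. Finally, $V$ is invariant under $\mathfrak{so}(n)\oplus\mathfrak{so}(n)$, which spans $\mathfrak{so}(n,n)$ together with the stabiliser of $\fg$. The equations of motion are therefore equivalent to
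\beq
V=0\ ,\qquad \delta V=0\ \ \text{for all variations of}\ S\ .\label{vac}
\eeq
We now solve \eqref{vac} for an arbitrary $\fd$ without simple ideal. The $H$-flux need not vanish in this part of the argument.

\subsection{An isotropic ideal and a scaling argument}

We use a decomposition from the structure theory of metric Lie algebras \cite{KO}. Let $I$ be an isotropic ideal of $\fd$, maximal for inclusion. Then $I^\perp$ is an ideal, and $[I,I^\perp]=0$ because $\la[I,I^\perp],\fd\ra=\la I^\perp,[\fd,I]\ra=0$.

Let us show that $I^\perp/I$ is abelian. By maximality, this $\fd$-module has no non-zero isotropic submodule. Every submodule is thus non-degenerate, and $I^\perp/I$ is an orthogonal sum of irreducible submodules, each of which is an ideal. The radical and the derived algebra of such a summand are again submodules, so the summand is abelian or semisimple. In the second case its preimage in $\fd$ is a central extension of it by $I$. The derived algebra of this preimage is a semisimple ideal of $\fd$, and its simple factors are ideals of $\fd$. This is excluded.

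Now write
\beq
\fd=SI\oplus\fm\oplus I\ ,\qquad \fm=(I\oplus SI)^\perp\ .
\eeq
This sum is orthogonal for $(\ ,\ )$. We identify $SI$ with the Lie algebra $\fl=\fd/I^\perp$, and $\fm$ with $I^\perp/I$. The latter carries a representation $\rho:\fl\to\mathfrak{so}(\fm)$. Take orthonormal bases $x_i$ of $SI$ and $w_\alpha$ of $\fm$. The only components of $F$ that can be non-zero are
\beq
F(x_i,x_j,Sx_k)=c_{ij}{}^k\ ,\quad F(x_i,w_\alpha,w_{\alpha'})=\la\rho_iw_\alpha,w_{\alpha'}\ra\ ,\quad F(x_i,x_j,w_\alpha)\ ,\quad F(x_i,x_j,x_k)\ ,\label{comp}
\eeq
where $c_{ij}{}^k$ are the structure constants of $\fl$ and $\rho_i=\rho(x_i)$.

The adjoint action preserves the flag $I\subset I^\perp\subset\fd$. It is nilpotent for elements of $I^\perp$, while $\tr\ad_{x_i}^2=2\tr_\fl\ad_{x_i}^2+\tr\rho_i^2$. Split $\rho_i=K_i+P_i$ into its antisymmetric and symmetric parts for $(\ ,\ )$. Then $V=V_1+V_2+V_3$, with
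\beq
\begin{gathered}
V_1=\frac14\sum(c_{ij}{}^k)^2+\frac12\sum\tr_\fl\ad_{x_i}^2+\frac12\sum\tr P_i^2\ ,\\
V_2=\frac14\sum F(x_i,x_j,w_\alpha)^2\ ,\qquad V_3=\frac1{12}\sum F(x_i,x_j,x_k)^2\ .
\end{gathered}\label{V123}
\eeq
The rescaling $x_i\to s\,x_i$, $Sx_i\to s^{-1}Sx_i$ is an allowed variation, and gives $V=s^2V_1+s^4V_2+s^6V_3$. So \eqref{vac} implies
\beq
V_1+V_2+V_3=0\ ,\qquad V_1+2V_2+3V_3=0\ .
\eeq
As $V_2,V_3\geq0$, both vanish, and the last two components in \eqref{comp} are zero. This is the volume argument of the usual no-go theorems. It is applied here to the quotient $\fl$, since the volume of $\M$ only gives \eqref{cond}.

\subsection{Reduction to flat gaugings}

Two more families of variations are needed. Varying the metric on $\fl$ in \eqref{V123} gives, for all $x\in\fl$,
\beq
-\frac12\sum_i\big|[x,x_i]\big|^2-\frac12\tr_\fl\ad_x^2+\frac14\sum_{i,j}\big([x_i,x_j],x\big)^2=\frac12\tr P(x)^2\ .\label{E1}
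\eeq
Conjugating $\rho$ by $e^{sB}$, with $B\in\mathfrak{so}(\fm)$ symmetric for $(\ ,\ )$, gives $\sum_i\tr\big(B[\rho_i^T,\rho_i]\big)=0$. The sum of commutators is itself a symmetric element of $\mathfrak{so}(\fm)$, so
\beq
\sum_i[K_i,P_i]=0\ .\label{E2}
\eeq

First, $\fl$ is unimodular. Indeed, if $x$ is orthogonal to $[\fl,\fl]$, the left-hand side of \eqref{E1} is minus the squared norm of the symmetric part of $\ad_x$. The right-hand side is non-negative, so this symmetric part vanishes and $\tr_\fl\ad_x=0$. The trace also vanishes on $[\fl,\fl]$. For a unimodular algebra, the left-hand side of \eqref{E1} is the Ricci tensor of the left-invariant metric on the simply connected group $L$ of $\fl$ \cite[7.38]{Besse}. Hence
\beq
{\rm Ric}_{ij}=\tfrac12\tr(P_iP_j)\ .\label{Ric}
\eeq

Second, $P=0$. Consider the symmetric space of generalized metrics on $\fm$, which has non-positive curvature. The orbit of $S|_\fm$ under $\rho$ defines an equivariant map $\Phi$ from $L$ to this space. In the left-invariant frame, ${\rm d}\Phi(x_i)=P_i$, so $|{\rm d}\Phi|^2$ is constant. The tension field of $\Phi$ is $\sum_i[K_i,P_i]-P(\sum_i\nabla_{x_i}x_i)$. It vanishes by \eqref{E2} and unimodularity, so $\Phi$ is harmonic. The Bochner formula for harmonic maps into a non-positively curved target \cite{ES} then gives
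\beq
0=\tfrac12\nabla^2|{\rm d}\Phi|^2\ \geq\ \sum_{i,j}{\rm Ric}_{ij}\tr(P_iP_j)=\tfrac12\sum_{i,j}\big(\tr P_iP_j\big)^2\ .
\eeq
So $P=0$, and $L$ is Ricci-flat by \eqref{Ric}.

Third, a Ricci-flat homogeneous Riemannian manifold is flat \cite{AK}. By Milnor's description of flat left-invariant metrics \cite[Theorem 1.5]{Mil}, $\fl=\ft\oplus\fl'$ is then an orthogonal sum of two abelian subalgebras, where $\fl'=[\fl,\fl]$ and $\ft$ acts on $\fl'$ by antisymmetric operators. Since $P=0$, the solvable algebra $\rho(\fl)$ consists of antisymmetric matrices. It is therefore abelian, and $\rho(\fl')=0$. Set
\beq
W=\fl'\oplus\fm\oplus S\fl'\ .
\eeq
By \eqref{comp}, the only non-zero components of $F$ have one leg in $\ft$ and two in $W$. The operators $A_v=\ad_v|_W$ commute and are antisymmetric for both metrics, so they commute with $S$. Thus $(\fd,S)$ is flat.

Conversely, let $(\fd,S)$ be flat. The formula \eqref{V123} only required an isotropic ideal $I$ with $I^\perp/I$ abelian. We can apply it to $I=\ft^*$, for any generalized metric. The algebra $\fl$ is now abelian, so $V$ is a sum of squares. All of them vanish at $S$, which is therefore a global minimum with $V=0$. This proves Result II.

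The assumption on simple ideals cannot be dropped: the gauging based on $\mathfrak{so}(4)\oplus\mathfrak{so}(2,2)$ has a Minkowski vacuum, with a non-compact uplift \cite{MS}.

\subsection{The flat gaugings that are uplifted}\label{sec:which}

In a flat gauging every $\ad_x$ has imaginary eigenvalues, so every subalgebra is unimodular. The arguments of section \ref{sec:uplift} did not use the lattice beyond the unimodularity of $G$. Combined with Result II, they show that the solutions obeying \eqref{ansatz} on a unimodular group correspond to flat pairs $(\fd,S)$ with two complementary Lagrangian subalgebras $\fg$ and $\fh$. The frame is an orthonormal basis $Z_a$ of $\fg$, with $X^a=SZ_a$, and $\b$ is given by \eqref{hx}. It remains to decide when $\fg$ and $\fh$ exist.

The Lagrangian subspaces of $W$ are the graphs $L_j$ of isometries $O_j:W_+\to W_-$. In these terms, \eqref{crit} says that $L_j$ is invariant under $\ft_j$ and that $L_1\cap L_2=0$. Suppose that this holds, and let $\ft_j^0\subset\ft^*$ be the annihilator of $\ft_j$. Then
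\beq
\fg=\ft_1\oplus L_1\oplus\ft_1^0\ ,\qquad \fh=\ft_2\oplus L_2\oplus\ft_2^0\label{pair}
\eeq
are complementary Lagrangian subspaces. The three-form $F$ vanishes on each of them, so they are subalgebras. In a basis adapted to \eqref{pair}, each $[Z_a,SZ_a]$ is zero: either one of the two entries is central, or $Z_a\in L_1$ and $(A_vZ_a,Z_a)=0$. Hence $Q_b{}^{ba}=0$, and $\T^a=0$ follows from \eqref{div}. The necessity of \eqref{crit} is proved in appendix \ref{ap:lag}.

We turn to compactness, and assume that the angles are rational. Use orthonormal bases of $W_\pm$ in which all twists are block diagonal. The set of $v$ with $O_jA_v=A_vO_j$ is defined by equalities, up to sign, between angles (zero included). It is thus a rational subspace containing $\ft_j$, and we may choose $\ft_1$ and $\ft_2$ rational. Up to signed permutations, the isometries intertwining $\ft_1$ form a product of unitary groups and an orthogonal group. Rational matrices are dense there, and $\det(O_1-O_2)\neq0$ is an open condition, so we may take $O_1$ rational.

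The nilpotent ideal $L_1\oplus\ft_1^0$ of $\fg$ then has rational structure constants, and its group has a cocompact lattice by Mal'cev's criterion \cite{Rag}. A rational basis of $\ft_1$, multiplied by a suitable integer multiple of $2\pi$, exponentiates to central elements of $G$. Together they generate a cocompact lattice in $G$.

\subsection{Geometric orbits}\label{sec:orbit}

A gauging lies on a geometric orbit if $Q=R=0$ in some $O(n,n)$ frame. Equivalently, $\fd$ has a Lagrangian ideal, spanned in that frame by the $X^a$. For a flat gauging, intersect such an ideal with $W\oplus\ft^*$ and project to $W$. This gives a Lagrangian subspace $L_0\subset W$ invariant under all of $\ft$. Conversely, any such $L_0$ gives the Lagrangian ideal $L_0\oplus\ft^*$. So the orbit is geometric if and only if one isometry $W_+\to W_-$ intertwines all the twists.

Suppose that \eqref{crit} holds and that the orbit is not geometric. Both $\ft_j$ are then non-zero, so $\dim\ft\geq2$. Assume that $\dim W_\pm\leq3$. The twists rotate at most one plane in each of $W_+$ and $W_-$, with angles $a(v)$ and $b(v)$. On each $\ft_j$ we have $a=\pm b$, but on $\ft$ we do not. The two signs are thus opposite, and $a$ vanishes identically on neither $\ft_j$. It follows that $O_1$ and $O_2$ map the first plane to the second with opposite orientations. So $O_1^{-1}O_2$ restricts to a reflection of that plane and fixes a vector, contradicting \eqref{crit}. Hence $\dim W_\pm\geq4$, and $n=\dim\ft+\dim W_\pm\geq6$. This completes the proof of Result III.

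\section{Explicit vacua and beyond}\label{sec:ex}

\subsection{Nilmanifolds with $R$-flux}\label{sec:nil}

Let $\omega$, $N$ and $\kappa$ be antisymmetric $m\times m$ matrices. On coordinates $(x^i,z)$, take a constant dilaton and
\beq
\del_i=\del_{x^i}-\tfrac12\omega_{ij}x^j\del_z\ ,\qquad \b^{ij}=\kappa_{ij}\ ,\qquad \b^{jz}=x^i(N+\omega\kappa)_{ij}\ ,\label{family}
\eeq
with $\del_z$ as last frame vector and $\b$ in flat indices. From \eqref{Q} and \eqref{R}, the non-zero fluxes are
\beq
f^z{}_{ij}=\omega_{ij}\ ,\qquad Q_i{}^{jz}=N_{ij}\ ,\qquad R^{ijz}=\big([N,\kappa]-\kappa\omega\kappa\big)_{ij}\ .
\eeq
We impose the algebraic equation
\beq
\kappa\omega\kappa-\omega=[N,\kappa]\ ,\label{ricc}
\eeq
so that $R^{ijz}=-\omega_{ij}$. Multiplying \eqref{ricc} by $\kappa(1-\kappa^2)^{-1}$ and taking the trace gives $\tr(\omega\kappa)=0$. Hence $Q_b{}^{ba}=\T^a=0$.

In the algebra \eqref{alg}, $Z_z$ is central and
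\beq
[X^z,Z_i\pm X^i]=(N\pm\omega)_{ij}\,(Z_j\pm X^j)\ .\label{twist}
\eeq
The gauging is thus flat, with $\ft$ spanned by $X^z$. By Result II and section \ref{sec:pot}, all equations of motion are satisfied.

Let $\epsilon^{(ij)}$ be the antisymmetric matrix with entry $+1$ at position $(i,j)$, entry $-1$ at $(j,i)$, and zeros elsewhere. Two solutions of \eqref{ricc} are
\begin{align}
m=3:&\qquad \omega=h\,\epsilon^{(12)}\ ,\quad N=q\,\epsilon^{(23)}\ ,\quad \kappa=-\frac hq\,\epsilon^{(13)}\ ,\label{m3}\\
m=4:&\qquad \omega=h\big(\epsilon^{(12)}-\epsilon^{(34)}\big)\ ,\quad N=0\ ,\quad \kappa=\epsilon^{(13)}+\epsilon^{(24)}\ ,\label{m4}
\end{align}
with $h,q\neq0$. For \eqref{m3}, $\kappa\omega\kappa=0$ and $[N,\kappa]=-\omega$. For \eqref{m4}, $\kappa\omega\kappa=\omega$. The first has all three fluxes turned on, and the second is \eqref{simple}. A flat torus completes either one to six internal dimensions.

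For any length $\ell$, a compact quotient is defined by the frame-preserving maps
\beq
(x,z)\to\big(x+u,\ z+s+\tfrac12u^i\omega_{ij}x^j\big)\ ,\qquad u\in\ell\,\mathbb Z^m\ ,\quad s\in\tfrac12h\ell^2\,\mathbb Z\ .\label{lattice}
\eeq
They shift $\b^{jz}$ by the constant $u^i(N+\omega\kappa)_{ij}$. In both examples, $\b$ depends on the directions $x^j$ along which it is shifted, so these shifts are not $\b$-transforms. The standard dilaton, given by $e^{-2\phi}=e^{-2\tp}\det(1+\b)$, is unbounded on the cover. The standard NSNS fields therefore do not descend to the compact manifold.

As a check, we evaluate the equations of \cite{AB1} directly. Write $|\omega|^2=\omega_{ij}\omega_{ij}$. The $Q$-flux defines a flat algebra, so $\cR^{ab}=-\frac12R^{acd}f^b{}_{cd}$. The three terms of the Einstein equation have no mixed components, and otherwise read
\beq
\begin{array}{c|ccc}
 &\R_{ab}&-\cR^{ab}&\frac14R^{acd}R^{bcd}\\[2pt]\hline
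ij&-\frac12\omega_{ik}\omega_{jk}&0&\frac12\omega_{ik}\omega_{jk}\\[2pt]
zz&\frac14|\omega|^2&-\frac12|\omega|^2&\frac14|\omega|^2
\end{array}
\eeq
Each row sums to zero. Moreover
\beq
-2\,\R(\tg)=R^2=\cR=\tfrac12|\omega|^2>0\ ,
\eeq
which solves the dilaton equation and realises \eqref{cond} non-trivially. In the flat-index form of the $\b$ equation \cite{AB2}, two terms survive. They are $\mp\frac12[\omega,N]$, and they cancel.

Gauge algebras of this type had been obtained by a formal T-duality along the base of a T-fold, and regarded as lacking even a local geometric description \cite{DH,RE}. When \eqref{ricc} has a solution, \eqref{family} realises them on a manifold. For $\omega=\kappa=0$, \eqref{family} reduces to the Melvin background, whose monodromy was noted in \cite{FSSY}.

\subsection{A six-dimensional vacuum on a non-geometric orbit}

Start from \eqref{simple}, and rotate the frame along $y$, with $p\neq0$:
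\beq
\del_1'=\cos(py)\,\del_1+\sin(py)\,\del_2\ ,\qquad \del_2'=-\sin(py)\,\del_1+\cos(py)\,\del_2\ .
\eeq
The vectors $k_i$ commute with the new frame, so $Q$ is still zero. The tensors $R$ and $\T$ are unchanged, and the rotation preserves $\omega$. The fluxes are now
\beq
f^z{}_{12}=-f^z{}_{34}=h\ ,\qquad f^2{}_{y1}=-f^1{}_{y2}=p\ ,\qquad R^{12z}=-R^{34z}=-h\ .\label{six}
\eeq
The local fields are those of \eqref{simple}, so the equations of motion still hold. To obtain a compact solvmanifold, we add to \eqref{lattice} the generator
\beq
(x^1,x^2,y)\to\Big(-x^2,\ x^1,\ y+\frac{\pi}{2p}\Big)\ .
\eeq
It preserves the new frame and normalises \eqref{lattice}. The unrotated frame is not single-valued on this quotient.

The gauging is flat, with $\ft$ spanned by $X^z$ and $Z_y$. By \eqref{twist}, the element $v=sX^z+s'Z_y$ rotates the $(12)$- and $(34)$-planes of $W_\pm$ with angles $ps'\pm hs$ and $\mp hs$. Therefore
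\beq
\tr_{W_+}A_v^2-\tr_{W_-}A_v^2=-8\,hp\,ss'\ .
\eeq
This does not vanish identically, so no isometry intertwines all the twists. By section \ref{sec:orbit}, no $O(6,6)$ transformation brings \eqref{six} to a form with only $H$- and $f$-flux. This proves Result IV, and shows that the bound $n\geq6$ of Result III is sharp.

\subsection{Beyond the classical constant-flux sector}\label{sec:beyond}

The classification assumes \eqref{ansatz}. It says nothing about non-constant fluxes, Ramond--Ramond fields or localised sources. The obstruction of Result I is algebraic, however, so it applies to the NSNS fluxes of any model for which an uplift of the form \eqref{ansatz} is sought.

The flat gaugings are not new as four-dimensional theories. For special angles, elliptic twists are realised by freely acting, possibly asymmetric, orbifolds \cite{DH,CFKL,GP}. What is new is that they exhaust the Minkowski vacua, and that those obeying \eqref{crit} have a geometric description in $\b$-supergravity, in some cases with $R$-flux and on a non-geometric orbit. The last property belongs to the gauging, and thus to the global frame. It cannot be read from the local fields, which do not depend on $p$.

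Finally, the shifts \eqref{shift} are symmetries of the restricted classical theory of section \ref{sec:glue}. We have not shown that they extend to symmetries of string theory, and we do not claim that our compact quotients coincide with those orbifolds. Deciding this would require a world-sheet analysis.

\appendix

\section{Conventions and rewriting of the Lagrangian}\label{ap:conv}

We follow \cite{AB1}. Internal flat indices are contracted with $\delta_{ab}$, and $\b=\frac12\b^{ab}\del_a\wedge\del_b$. Set $\tau_a=f^b{}_{ba}$ and $q^a=Q_b{}^{ba}$. The Lagrangian is
\beq
\tL=e^{-2d}\Big(\R(\tg)+4(\del\tp)^2+\xi^a\xi^a+\cR-\tfrac12R^2\Big)\ ,
\eeq
where $R^2=\frac16R^{abc}R^{abc}$ and
\begin{align}
\xi^a&=2(\b^{ab}\del_b\tp-\T^a)\ ,\qquad \T^a=-q^a+\tfrac12\b^{cd}f^a{}_{cd}\ ,\\
\R(\tg)&=-2\del_a\tau_a-\tau_a\tau_a-\tfrac14f^a{}_{bc}f^a{}_{bc}-\tfrac12f^a{}_{bc}f^b{}_{ac}\ ,\\
\cR&=-2\b^{ab}\del_bq^a-q^aq^a-\tfrac14Q_a{}^{bc}Q_a{}^{bc}-\tfrac12Q_a{}^{bc}Q_b{}^{ac}-\tfrac12R^{abc}f^a{}_{bc}\ .
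\end{align}
Using the trace of \eqref{Q}, the divergences of the vectors $D_A$ are
\beq
\dv\del_a=\tau_a-2\del_a\tp\ ,\qquad \dv(\b^{ab}\del_b)=\del_b\b^{ab}+\b^{ab}\dv\del_b=q^a-\xi^a\ .\label{div}
\eeq
Integration by parts replaces $-2\del_a\tau_a$ by $2\tau_a(\tau_a-2\del_a\tp)$, and $-2\b^{ab}\del_bq^a$ by $2q^a(q^a-\xi^a)$. The terms containing $\tau$, $q$, $\xi$ or $\del\tp$ then add up to $\sum_A(\dv D_A)^2$. For the other terms, \eqref{alg} gives
\begin{align}
\sum F_{ABC}^2&=3f^a{}_{bc}f^a{}_{bc}+3Q_a{}^{bc}Q_a{}^{bc}+R^{abc}R^{abc}\ ,\\
\sum\tr\ad_A^2&=2f^a{}_{bc}f^b{}_{ac}+2Q_a{}^{bc}Q_b{}^{ac}+2R^{abc}f^a{}_{bc}\ .
\end{align}
They thus add up to $-V$, which proves \eqref{LV}.

\section{Derivation of the trace identity}\label{ap:trace}

Let $J$ be $+1$ on $\fg$ and $-1$ on $\fh$. Since $F$ vanishes on $\fg$ and on $\fh$, evaluation on eigenvectors of $J$ gives
\beq
F(Jx,Jy,z)+F(Jx,y,Jz)+F(x,Jy,Jz)=-F(x,y,z)\ .\label{mcybe}
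\eeq
The operator $c$ satisfies $c[x,y]=[cx,y]=[x,cy]$, so $F(cx,y,z)$ is totally antisymmetric. Define $C(x,y;z,w)=\la[x,y],c[z,w]\ra$. Invariance of the metric gives $\tr(c\,\Omega)=-C(t_A,t_B;t^A,t^B)$. Contracting \eqref{mcybe} with $F(ct^A,t^B,t^C)$ therefore yields
\beq
\tr(c\,\Omega)=3\,\mathcal I\ ,\qquad \mathcal I=C(Jt_A,Jt_B;t^A,t^B)\ .
\eeq
The Jacobi identity says that the cyclic sum of $C$ over its first three arguments is zero. Hence
\beq
\mathcal I+C(Jt_B,t^A;Jt_A,t^B)+C(t^A,Jt_A;Jt_B,t^B)=0\ .
\eeq
The tensor $Jt_A\otimes t^A=Z_a\otimes Y^a-Y^a\otimes Z_a$ is antisymmetric. So the second term equals $-C(Jt_B,Jt_A;t^A,t^B)=\mathcal I$. Since $[Jt_A,t^A]=2\mu$, the third term equals $-4\la\mu,c\mu\ra$. Thus $\mathcal I=2\la\mu,c\mu\ra$, which proves \eqref{strange}.

\section{Complementary subalgebras of a flat gauging}\label{ap:lag}

We show here that \eqref{crit} is necessary. Let $\fg_1$ and $\fg_2$ be complementary Lagrangian subalgebras of \eqref{flat}, and let $\ft_j$ be the projection of $\fg_j$ to $\ft$. Then $\ft_1+\ft_2=\ft$. From $\fg_j=\fg_j^\perp$ we get $\fg_j\cap\ft^*=\ft_j^0$. The projection $L_j$ of $\fg_j\cap(W\oplus\ft^*)$ to $W$ is isotropic and has dimension $n-\dim\ft$, so it is Lagrangian in $W$.

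Choose linear maps $w_j:\ft_j\to W$ such that $v+w_j(v)\in\fg_j+\ft^*$. For $l\in L_j$ and $u\in\ft^*$, orthogonality to $\fg_j$ gives
\beq
l+u\in\fg_j\quad\Leftrightarrow\quad\la u,v\ra=-\la w_j(v),l\ra\ \ \text{for all}\ v\in\ft_j\ .\label{C1}
\eeq
Closure of $\fg_j$ gives, for $v,v'\in\ft_j$ and $l\in L_j$,
\beq
A_vL_j\subset L_j\ ,\qquad \la w_j(v),A_{v'}l\ra=\la w_j(v'),A_vl\ra\ .\label{C2}
\eeq
So $L_j$ has the required invariance. The difficulty is that $L_1$ and $L_2$ may intersect.

Let $U=L_1\cap L_2$ and $\ft_0=\ft_1\cap\ft_2$. Define
\beq
\chi:U\to(\ft_0)^*\ ,\qquad \chi(l)(v)=\la w_1(v)-w_2(v),l\ra\ .
\eeq
If $\chi(l)=0$, the two conditions \eqref{C1} have a common solution $u$, and $l+u\in\fg_1\cap\fg_2=0$. So $\chi$ is injective. Let $W^j$ be the subspace of $W$ annihilated by $\ft_j$; it is invariant under $S$ and $\ft$. We claim that
\beq
U\cap(W^1+W^2)^\perp=0\ .\label{C3}
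\eeq

Suppose not. This intersection is invariant under $\ft_0$, so it contains an irreducible $\ft_0$-submodule $U_0$, of dimension one or two. The kernel of the action of $\ft_0$ on $U_0$ has codimension $\dim U_0-1$. Take $v$ in this kernel and $l\in U_0$. The space $L_j\cap\ker A_v$ is invariant under $\ft_j$, which acts on it by antisymmetric operators. It is thus the $(\ ,\ )$-orthogonal sum of its invariants and of the image of $\ft_j$. Since $l$ is orthogonal to $W^j=SW^j$, it is a sum of terms $A_{v'}l'$ with $v'\in\ft_j$ and $l'\in L_j\cap\ker A_v$. By \eqref{C2},
\beq
\la w_j(v),A_{v'}l'\ra=\la w_j(v'),A_vl'\ra=0\ .
\eeq
Hence $\chi(l)(v)=0$. The map $\chi$ therefore has rank at most $\dim U_0-1$ on $U_0$, which contradicts its injectivity. This proves \eqref{C3}.

We can now remove the intersection. If $U\neq0$, take $l\neq0$ in $U$. By \eqref{C3}, $l$ is not orthogonal to one of the $W^j$, say $W^1$. The existence of $L_1$ shows that $W_+$ and $W_-$ are isomorphic $\ft_1$-modules. So $W^1$ has split signature and is spanned by null vectors. Choose a null $w\in W^1$ with $\la w,l\ra\neq0$, and replace $L_1$ by
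\beq
L_1'=(L_1\cap w^\perp)\oplus\mathbb Rw\ .
\eeq
This subspace is Lagrangian and invariant under $\ft_1$. If $l'+\lambda w\in L_2$ with $l'\in L_1\cap w^\perp$, pairing with $l$ gives $\lambda=0$. Thus $L_1'\cap L_2=U\cap w^\perp$, which has smaller dimension than $U$ and still obeys \eqref{C3}. After finitely many steps the two subspaces are transverse. Replacing $\ft_2$ by a complement of $\ft_0$ in it gives \eqref{crit}.

\end{document}
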